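\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\one{\mathbf{1}}
\def\Uh{\widehat{U}}
\def\Zh{\widehat{Z}}
\def\En{\mathcal{E}}
\def\db{\overline{\delta}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title{Transience and Ballisticity of the Critical Site-Based Feedback Walk in an Arbitrary Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinsky and Travers showed that their site-based feedback random walk on $\Z$ is transient and ballistic, in every initial environment, when an explicit parameter $\alpha$ differs from $1/2$. We settle the remaining case. For every critical choice of parameters and every deterministic initial environment we give a necessary and sufficient condition for transience, and another for ballisticity. Both are stated in terms of effective conductances of finite binary trees whose resistances are explicit functions of the environment.

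For stationary ergodic environments, right transience is equivalent to $\db>1$, where $\db$ is an explicit mean drift, and we characterize positivity of the speed. The results also hold for excited random walks with boundedly many uniformly elliptic cookies of either sign.
\end{abstract}

\section{Introduction and Statement of Results}

The site-based feedback random walk $(X_n)_{n\ge0}$ of Pinsky and Travers \cite{PT} is a nearest neighbor walk on $\Z$ with parameters $p,q\in(0,1)$ and $R,L\in\mathbb N$. Each site sends the walker to the right with probability $p$ or $q$, according to its current mode. A run of $R$ right jumps from a site puts it in mode $p$, and a run of $L$ left jumps puts it in mode $q$. The precise rules are these.

\begin{itemize}
\item Each site has a configuration in $\Lambda=\{(p,0),\dots,(p,L-1),(q,0),\dots,(q,R-1)\}$. We write $p_\lambda$ for the first coordinate of $\lambda\in\Lambda$.
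\item From a site in configuration $\lambda$ the walk jumps right with probability $p_\lambda$, and the configuration there becomes $\lambda^+$. Otherwise it jumps left, and the configuration becomes $\lambda^-$. Here
\[
(p,i)^+=(p,0),\quad (p,i)^-=(p,i+1),\quad (q,i)^+=(q,i+1),\quad (q,i)^-=(q,0),
\]
where $(p,L)$ stands for $(q,0)$ and $(q,R)$ stands for $(p,0)$.
\item $\P_\omega$ is the law of the walk started at $0$ in the initial environment $\omega\in\Lambda^\Z$.
\end{itemize}

The successive configurations at one site form a Markov chain. Its stationary law $\pi$ is proportional to $q^R(1-p)^i$ at $(p,i)$ and to $(1-p)^Lq^i$ at $(q,i)$. Let $\alpha=\sum_\lambda\pi_\lambda p_\lambda$. Theorems 1 and 2 of \cite{PT} say that if $\alpha\ne1/2$ then, for every $\omega$, the walk is a.s.\ transient in the direction of $\alpha-1/2$ and $\liminf|X_n|/n>0$. When $\alpha=1/2$ the answer depends on $\omega$. Transience was decided in \cite{PT} for $R=1$, for $L=1$ and for $R=L=2$, mostly in eventually constant environments, and ballisticity was left open.

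The closest other results concern excited, or cookie, random walks. For bounded i.i.d.\ cookie stacks with mean total drift $\delta$, the walk is right transient if and only if $\delta>1$, and has positive speed if and only if $\delta>2$ \cite{Ze,BS,KZ}. Kozma, Orenshtein and Shinkar \cite{KOS} found the transience criterion for periodic stacks. Kosygina and Peterson \cite{KP} obtained both thresholds, and limit laws, for stacks generated by a finite Markov chain. Their stacks are i.i.d.\ in space, which for the present model corresponds to constant or i.i.d.\ initial environments. Beyond independence, Zerner's transience criterion \cite{Ze} covers stationary ergodic stacks of positive cookies, and Travers \cite{Tr} obtained both thresholds for bounded stacks forming a uniformly ergodic Markov chain in space. Travers also points out that the transience threshold was unknown for stationary ergodic bounded stacks with cookies of both signs. All of these criteria assume some form of spatial homogeneity. Our two main theorems assume none.

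From now on $\alpha=1/2$. We first attach a number to each configuration. Let
\begin{equation}\label{eq:h}
h(p,i)=\frac{2p-1}{p}\Big((1-p)^{-L}-(1-p)^{-i}\Big),\qquad h(q,i)=\frac{1-2q}{1-q}\big(q^{-i}-1\big).
\end{equation}
The stationary means of $h$ just after a right jump and just after a left jump are
\[
h_+=2\sum_\lambda\pi_\lambda p_\lambda h(\lambda^+),\qquad h_-=2\sum_\lambda\pi_\lambda(1-p_\lambda)h(\lambda^-).
\]
The constant $\sigma=1+h_+-h_-$ is positive (see the appendix). We define
\begin{equation}\label{eq:delta}
\delta(\lambda)=\frac{h(\lambda)-h_-}{\sigma},\qquad \delta_x=\delta(\omega(x)),\qquad S_x=\sum_{y=1}^x\delta_y .
\end{equation}

All intervals below are intervals of integers. Let $I=(a,a+\ell]$, with $\ell$ a power of $2$. Let $\mathcal D(I)$ be the binary tree of intervals obtained from $I$ by repeated halving, including $I$ and the singletons. Define the \emph{capacity} of $I$ by
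\begin{equation}\label{eq:cap}
\frac1{\Cp(I)}=\min_\mu\sum_{J\in\mathcal D(I)}r_I(J)\,\mu(J)^2,
\qquad r_I\big((u,v]\big)=\exp\Big(\sum_{a-\ell<y\le u}\frac{\delta_y}{v-y}\Big),
\end{equation}
where $\mu$ ranges over probability measures on $I$. By Thomson's principle, $\Cp(I)$ is the effective conductance from the top of the tree to its leaves when the edge above each $J$ has resistance $r_I(J)$. It can therefore be computed by the series and parallel laws. Finally, put
\[
B_n=(2^n,2^{n+1}],\qquad \Sigma^+(\omega)=\sum_{n\ge0}\Cp(B_n),
\]
and define $\Sigma^-(\omega)$ in the same way with $\delta_y$ replaced by $1-1/\sigma-\delta_{-y}$.

Our first theorem is a Wiener test for transience.

\begin{The}\label{thm:trans}
Let $\alpha=1/2$ and let $\omega$ be any initial environment. Then
\[
\P_\omega(X_n\to+\infty)>0\iff\Sigma^+(\omega)<\infty,\qquad
\P_\omega(X_n\to-\infty)>0\iff\Sigma^-(\omega)<\infty.
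\]
If both series diverge, the walk a.s.\ visits every site infinitely often. Otherwise $|X_n|\to\infty$ a.s.
\end{The}

The second decides ballisticity. We state it for the right direction; the left is symmetric. For $0\le k\le n$ let
\[
c_{n,k}=\sum_{I\in\mathcal D(B_n),\ |I|=2^k}\Cp(I).
\]

\begin{The}\label{thm:ball}
Let $\alpha=1/2$ and let $\omega$ be any initial environment. Then $\P_\omega(\liminf X_n/n>0)>0$ if and only if both of the following hold:
\begin{align}
&\sum_n c_{n,\lfloor n/2\rfloor}<\infty,\label{eq:B1}\\
&\sup_n\ 2^{-n}\sum_{0\le k\le n/2}4^kc_{n,k}<\infty.\label{eq:B2}
\end{align}
In that case $\liminf X_n/n>0$ a.s.\ on the event $\{X_n\to+\infty\}$.
\end{The}

\begin{Cor}\label{cor}
Let $\alpha=1/2$.
\begin{itemize}
\item[(i)] Suppose $\delta(\omega(x))\le\delta(\omega'(x))$ for all large $x$. If either of the events $\{X_n\to+\infty\}$ and $\{\liminf X_n/n>0\}$ has positive probability under $\P_\omega$, then it does under $\P_{\omega'}$.
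\item[(ii)] Every environment can be changed on a set of density zero so that the walk becomes a.s.\ recurrent.
\item[(iii)] Suppose $\gamma>0$ and $S_x=x+\gamma\sum_{16\le y\le x}\frac{\log\log\log y}{\log y}+O(1)$. Then $\P_\omega(X_n\to+\infty)>0$ if and only if $\gamma>1$.
\end{itemize}
\end{Cor}

\noindent{\bf Remark.} The comparison lemma of \cite{PT} requires $q<p$, while part (i) does not. It removes the extra assumption of an eventually constant environment that is made for $p<q$ in Theorems 6--8 of \cite{PT}. Part (ii) shows that the limiting densities of the configurations can never guarantee transience, unless there is more information about where the configurations sit.
\medskip

For stationary environments the criteria simplify. We write $\PP$ and $\EE$ for the law and expectation averaged over $\omega$.

\begin{The}\label{thm:erg}
Let $\alpha=1/2$, let $(\omega(x))_{x\in\Z}$ be stationary and ergodic, and let $\db=\EE\delta_0$.
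\begin{itemize}
\item[(i)] The walk is a.s.\ right transient if $\db>1$, a.s.\ left transient if $\db<-1/\sigma$, and a.s.\ recurrent if $-1/\sigma\le\db\le1$.
\item[(ii)] If $\db>1$, then $X_n/n$ converges a.s.\ to a constant $v$, and $v>0$ if and only if $\sum_k2^k\,\EE\Cp(B_k)<\infty$.
\item[(iii)] If $v>0$, then $\db>2$. Conversely, $v>0$ if, for some $\beta>2$, $\PP(S_n<\beta n)$ decays faster than every power of $n$.
\end{itemize}
\end{The}

\noindent{\bf Remark.} In constant, periodic and i.i.d.\ environments the thresholds are thus $1$ and $2$, for all $R$ and $L$, as \cite{KP} would lead one to expect. For example, if $R=L=2$, $p=1/5$ and $q=4/5$, then $\delta(q,0)=20/7$, so the walk in the constant environment $(q,0)$ is critical and ballistic. The statement proposed as an open problem in \cite[Section 1]{PT}, that a critical walk is never ballistic, is therefore false.

\begin{The}\label{thm:cookie}
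Fix $M\in\mathbb N$ and $\kappa>0$. Consider the excited random walk that jumps right with probability $\omega(x,i)\in[\kappa,1-\kappa]$ on its $i$-th visit to $x$, where $\omega(x,i)=1/2$ for $i>M$. Theorems \ref{thm:trans}--\ref{thm:erg} hold for this walk, with $\sigma=1$ and $\delta_x=\sum_i(2\omega(x,i)-1)$.
\end{The}

This answers the question from \cite{Tr} for uniformly elliptic stacks. We do not treat stacks that are elliptic but not uniformly so. The examples in \cite[Section 1.3]{Tr} show that $\db>2$ alone does not give positive speed for these walks.

The proofs start from the usual encoding of the walk by branching-like chains \cite{KKS,BS,KZ,ABO,PT}. The forward chain resembles a squared Bessel process whose dimension at time $x$ is $2\delta_x$, and we estimate up to constants its probability of reaching zero in a given window. The method of comparing a hitting probability with a capacity through the energy of the hitting distribution is taken from \cite{Ly,BPP}, and the passage between energies on trees and on intervals from \cite{BP}. For branching processes with immigration, the zero set is known to be a random cutout set \cite{FU}. Here $\delta_x$ may be negative, so that structure is not available and the relevant kernel is not monotone. We deal with this by a decomposition of rising sun type. The proof of Theorem \ref{thm:erg}(i) is a drift balance in the spirit of \cite{Ze}.

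Section \ref{sec:prelim} introduces the chains and the basic properties of capacity. Section \ref{sec:hit} proves the hitting estimates. Theorems \ref{thm:trans} and \ref{thm:ball} and Corollary \ref{cor} are proved in Section \ref{sec:arb}, and Theorem \ref{thm:erg} in Section \ref{sec:erg}. The appendix contains the single site computation and the proof of Theorem \ref{thm:cookie}.

\section{Preliminaries}\label{sec:prelim}

We write $\P,\E$ for $\P_\omega,\E_\omega$, and $T_x$ for the hitting time of $x$. Unless stated otherwise, the constants $c,C>0$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\omega$. Estimates stated at the origin can therefore be translated. We fix a bound $D$ for all $|\delta_x|$ and $|1-\delta_x|$.

\subsection{The Forward and Backward Chains}

Attach to each site $x$ the infinite sequence of jumps that would be made from $x$ if it were visited infinitely often. These sequences are independent, and the walk uses the $k$-th jump at $x$ on its $k$-th visit. A.s.\ each sequence contains infinitely many jumps in both directions. Hence the walk a.s.\ either visits every site infinitely often or tends to $\pm\infty$.

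Let $U_x(z)$ be the number of right jumps before the $z$-th left jump in the sequence at $x$, with $U_x(0)=0$. Let $\Uh_x(w)$ be the number of left jumps before the $(w+1)$-th right jump. Both functions are nondecreasing and tend to infinity, and $U_x(z)\le w$ if and only if $z\le\Uh_x(w)$. The \emph{forward chain} from $(x,z)$ and the \emph{backward chain} from $(t,w)$ are
\[
Z^{x,z}_x=z,\quad Z^{x,z}_y=U_y(Z^{x,z}_{y-1})\ \ (y>x);\qquad
\Zh^{t,w}_t=w,\quad \Zh^{t,w}_{y-1}=\Uh_y(\Zh^{t,w}_y)\ \ (y\le t).
\]
By induction,
\begin{equation}\label{eq:dual}
Z^{x,z}_t\le w\iff z\le\Zh^{t,w}_x\qquad(x\le t).
\end{equation}
Let $\zeta(x,z)=\inf\{y\ge x:Z^{x,z}_y=0\}$, and set
\[
V_x^N=\Zh^{N,0}_x=\#\{z\ge1:\zeta(x,z)\le N\},\qquad V_x=\lim_{N\to\infty}V_x^N=\#\{z\ge1:\zeta(x,z)<\infty\}.
\]
Suppose $T_{N+1}<\infty$. Before this time each edge $(x,x+1)$ with $0\le x\le N$ is crossed once more to the right than to the left, and the last jump from $x$ is to the right. Downward induction on $x$ gives
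\begin{equation}\label{eq:count}
V_x^N=\text{the number of jumps from $x+1$ to $x$ before time }T_{N+1},\qquad 0\le x\le N.
\end{equation}

\begin{Lem}\label{lem:V}
If $V_0=\infty$ a.s., then $\P(X_n\to+\infty)=0$. If $V_0<\infty$ a.s., then $\P(X_n\to+\infty)>0$ and $|X_n|\to\infty$ a.s.
\end{Lem}

\begin{proof}
If the walk reaches every positive site, it jumps from $1$ to $0$ exactly $V_0$ times. This gives the first and last claims. Now choose $k$ with $\P(V_0<k)>0$. The walk modified so that it always jumps right from $0$ reaches every positive site and also satisfies \eqref{eq:count}. On $\{V_0<k\}$ it visits $0$ at most $k$ times and tends to $+\infty$. It agrees with $(X_n)$ if, in addition, the first $k$ jumps at $0$ are to the right. That event has positive probability and is independent of $V_0$.
\end{proof}

\subsection{The Step Distribution}

The next lemma, proved in the appendix, contains everything about the feedback rule that is needed for Theorems \ref{thm:trans}--\ref{thm:erg}.

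\begin{Lem}\label{lem:step}
There are constants $A,\kappa>0$, $\eta\in(0,1/2]$ and $\rho\in(0,e^{-\eta})$, and a function $\varphi(\theta)=\theta-\sigma\theta^2+O(\theta^3)$ with $\theta/2<\varphi(\theta)<\theta$ on $(0,\eta]$, with the following properties. For all $x$, $z\ge0$ and $\theta\in(0,\eta]$, we have $\P(U_x(z)=0)\ge\kappa^{z+1}$ and
\begin{equation}\label{eq:lap}
e^{-\sigma\delta_x\theta-A\theta^2-\varphi(\theta)z}-A\theta\rho^z\ \le\ \E e^{-\theta U_x(z)}\ \le\ e^{-\sigma\delta_x\theta+A\theta^2-\varphi(\theta)z}+A\theta\rho^z.
\end{equation}
The same holds for $\Uh_x$, with $1-\delta_x$ in place of $\delta_x$ and another function $\varphi$ of the same kind.
\end{Lem}

We record three consequences, each of which also holds for $\Uh_x$ and the backward chain. First, letting $\theta\to0$ gives
\begin{equation}\label{eq:mean}
|\E U_x(z)-z-\sigma\delta_x|\le A\rho^z,\qquad\text{so}\quad \E U_x(z)\le z+b,\quad b=\sigma D+A.
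\end{equation}
Second, $\E e^{-\eta U_x(z)}\gtrsim e^{-\varphi(\eta)z}$. This follows from \eqref{eq:lap} for large $z$, and from the bound on $\P(U_x(z)=0)$ for the other $z$. Since $\varphi(\eta)<\eta$, we can fix an integer $K$ such that
\begin{equation}\label{eq:K}
\E e^{-\eta U_x(z)}\ge A\rho^z+\big(1+e^{\sigma D\eta+A\eta^2}\big)e^{-\eta z}\qquad(z\ge K).
\end{equation}
Third, there is an integer $m\ge1$ such that
\begin{equation}\label{eq:kill}
\P(\zeta(x,z)\le x+m)\gtrsim e^{-\eta z}.
\end{equation}
Indeed, for one step there is a bound of the form $ce^{-\theta z}$. For $\theta\ge\eta$, Jensen's inequality gives $\E e^{-\theta U_x(z)}\ge c_\theta e^{-\theta z\varphi(\eta)/\eta}$. So each additional step multiplies the exponent by $\varphi(\eta)/\eta<1$, until it falls below $\eta$. We take the same $K$ and $m$ for both chains, and put
\[
\tau(x,z)=\inf\{y\ge x:Z_y^{x,z}\le K\}\le\zeta(x,z).
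\]

\subsection{Basic Lemmas on Capacity}\label{sec:cap}

This subsection uses only that $(\delta_y)$ is bounded. Implied constants may depend on the parameter $M\ge1$ in the statements. For integers $x\ge0$ and $s\ge1$ define
\[
r(x,s)=\exp\Big(\sum_{y=1}^x\frac{\delta_y}{x+s-y}\Big).
\]
Note that $r(x,s)\asymp1$ when $x\lesssim s$.

\begin{Lem}\label{lem:r}
\begin{itemize}
\item[(i)] If $|x-x'|\le Ms$ and $s/M\le s'\le Ms$, then $r(x,s)\asymp r(x',s')$.
\item[(ii)] Let $s\le s'$, $|\beta|\le M$, $0\le x_0\le x$ and $x-x_0+s\ge s'/M$. If $S_x-S_y\ge\beta(x-y)-Ms$ for all $y\in[x_0,x]$, then $r(x,s)\gtrsim(s'/s)^\beta r(x,s')$. If $S_x-S_y\le\beta(x-y)+Ms$ for all these $y$, then $r(x,s)\lesssim(s'/s)^\beta r(x,s')$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) In the two exponents, the terms with $y$ between $x$ and $x'$ contribute $O(1)$. The terms with $y\le\min(x,x')$ differ by $O(s/(x+s-y)^2)$, and these differences sum to $O(1)$.

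(ii) We have $\log(r(x,s)/r(x,s'))=\sum_{y=1}^x\delta_yw_y$, where $w_y=\frac1{x+s-y}-\frac1{x+s'-y}$. The weights are nondecreasing in $y$ and lie in $[0,1/s]$. They satisfy $\sum_{y=-\infty}^xw_y=\log(s'/s)+O(1)$ and $\sum_{y=-\infty}^{x_0}w_y\le2M$. Summation by parts shows that $\sum_{x_0<y\le x}(\delta_y-\beta)w_y$ is at least $-M$ in the first case and at most $M$ in the second.
\end{proof}

From now on $\ell$ is a power of $2$, and sums over $s$ run over powers of $2$. For a finite measure $\mu$ define
\[
\En_s(\mu)=\sum_x\mu(x)\,r(x,s)\,\mu([x-s,x+s]),\qquad k(x,t)=\sum_{|x-t|\le s\le\ell}r(x,s),
\]
\[
\En(\mu)=\sum_{s\le\ell}\En_s(\mu)=\sum_{x,t}\mu(x)\mu(t)k(x,t).
\]

\begin{Lem}\label{lem:slow}
Let $a,n\ge0$ and $S_{a+n}-S_a\le n/2$. There is a probability measure $\mu$ on $[a,a+n]$, with $\mu(a)=0$ if $n\ge1$, such that $\sum_{s\le n+1}\En_s(\mu)\lesssim r(a,n+1)$.
\end{Lem}

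\begin{proof}
Let $F_0$ be the set of $t\in[a,a+n]$ at which $S_y-3y/4$ attains its minimum over $[a,t]$. This function falls by at least $n/4$ over $[a,a+n]$, in steps of size at most $D+1$. Hence $|F_0|\ge1+n/(4D+4)$. Let $\mu$ be uniform on the last $\lceil|F_0|/2\rceil$ points of $F_0$. Each such point $t$ satisfies $t-a+1\gtrsim n+1$, and $S_t-S_y\le\frac34(t-y)$ for $y\in[a,t]$. By Lemma \ref{lem:r}, $r(t,s)\lesssim((n+1)/s)^{3/4}r(a,n+1)$ for $s\le n+1$. Also $\mu([t-s,t+s])\lesssim s/(n+1)$. Sum over $s$.
\end{proof}

\begin{Lem}\label{lem:cap}
All intervals in this lemma have lengths that are powers of $2$.
\begin{itemize}
\item[(i)] Let $I_i\subset(\ell/M,M\ell]$ be at most $M$ intervals, each of length at least $\ell/M$. Then $\sum_i\Cp(I_i)\asymp1/\min\En(\mu)$, the minimum being over probability measures on $\bigcup_iI_i$.
\item[(ii)] If $I$ is covered by at most $M$ intervals $I_i$ with lengths in $[|I|/M,M|I|]$, then $\Cp(I)\lesssim\sum_i\Cp(I_i)$. In particular, if $I',I''$ are the halves of $I$, then
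\begin{equation}\label{eq:halves}
\Cp(I)\asymp\Cp(I')+\Cp(I'').
\end{equation}
\item[(iii)] Always $\Cp(I)\lesssim1$. If $\sum_{y\in I}\delta_y\le|I|/2$, then $\Cp(I)\gtrsim1$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $I$ be one of the intervals and let $J=(u,u+s]\in\mathcal D(I)$. The exponents of $r_I(J)$ and $r(u,s)$ differ by $O(\ell)$ terms of size $O(1/\ell)$. So $r_I(J)\asymp r(x,s)$ for $x\in J$, and neighboring $J$ have comparable resistances. For $x\in J$, the interval $[x-s,x+s]$ contains $J$ and is covered by $J$ and its two neighbors. Hence, for a probability measure $\mu$ on $I$,
\[
\En_s(\mu)\asymp\sum_{|J|=s}r_I(J)\mu(J)^2\qquad(s\le|I|).
\]
Each of the boundedly many scales between $|I|$ and $\ell$, inclusive, contributes $\asymp1$ to whichever sum contains it. Thus $\En(\mu)$ is comparable to the sum in \eqref{eq:cap}. Finally, a probability measure on the union gives mass at least $1/M$ to some $I_i$, and restriction decreases $\En$.

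(ii) Discard the $I_i$ that miss $I$, translate, and apply (i).

(iii) The term $J=I$ in \eqref{eq:cap} gives the first claim. For the second, translate $I$ to $(\ell,2\ell]$ and use (i) and Lemma \ref{lem:slow} with $a=n=\ell$.
\end{proof}

\section{Hitting Estimates}\label{sec:hit}

\begin{Prop}\label{prop:hit}
Let $\ell$ be a power of $2$ and let $z\ge0$.
\begin{itemize}
\item[(i)] If $\ell\le a\le2\ell$, then $\P(\zeta(0,z)\le a+\ell+m)\gtrsim e^{-Cz/\ell}\Cp((a,a+\ell])$.
\item[(ii)] $\P(2\ell<\tau(0,z)\le4\ell)\lesssim e^{-cz/\ell}\big[\Cp((\ell,2\ell])+\Cp((2\ell,4\ell])\big]$.
\end{itemize}
\end{Prop}

The proof uses only Lemma \ref{lem:step} and the independence of the sites. It does not use that $0$ is absorbing. So the proposition also applies to backward chains, with capacities computed from the sequence $1-\delta_y$ read from right to left. In this section $Z$, $\tau$ and $\zeta$ refer to the forward chain from $(0,z)$.

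\subsection{Test Functions}

Let $\theta_0=\eta$ and $\theta_{j+1}=\varphi(\theta_j)$. Then $\theta_j\downarrow0$ and $1/\theta_{j+1}=1/\theta_j+\sigma+O(\theta_j)$. It follows that $\theta_j\asymp1/(j+1)$, then that $1/\theta_j=\sigma j+O(\log(j+2))$, and hence that $\sum_j|\sigma\theta_j-1/(j+1)|<\infty$. For $0\le x\le t$ define
\[
f_t^\pm(x,z)=\exp\Big(\sum_{y=1}^x\big(\sigma\delta_y\theta_{t-y}\pm A\theta_{t-y}^2\big)\Big)\,\big(e^{-\theta_{t-x}z}\pm\theta_{t-x}e^{-\eta z}\big).
\]
Since $\theta_j\le\eta\le1/2$,
\begin{equation}\label{eq:f}
f_t^\pm(x,z)\asymp r(x,t-x+1)\,e^{-\theta_{t-x}z}.
\end{equation}

\begin{Lem}\label{lem:mart}
For $0\le x\le t$, the process $f_t^+(x\wedge\tau,Z_{x\wedge\tau})$ is a submartingale and $f_t^-(x\wedge\tau,Z_{x\wedge\tau})$ is a supermartingale.
\end{Lem}

\begin{proof}
Let $x<t$ and $z>K$. Write $\theta=\theta_{t-x-1}$, $\theta'=\varphi(\theta)<\theta$, $\delta=\delta_{x+1}$ and $U=U_{x+1}(z)$. By \eqref{eq:lap} and \eqref{eq:K},
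\begin{align*}
\E\big(e^{-\theta U}+\theta e^{-\eta U}\big)&\ge e^{-\sigma\delta\theta-A\theta^2}\big(e^{-\theta'z}+\theta'e^{-\eta z}\big),\\
\E\big(e^{-\theta U}-\theta e^{-\eta U}\big)&\le e^{-\sigma\delta\theta+A\theta^2}\big(e^{-\theta'z}-\theta'e^{-\eta z}\big).
\end{align*}
These are the required one-step inequalities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hit}}

\begin{proof}[Proof of (i)]
Let $I=(a,a+\ell]$. By Lemma \ref{lem:cap} there is a probability measure $\mu_0$ on $I$ with $\En(\mu_0)\lesssim1/\Cp(I)$. Let $\mu$ be its restriction to
\[
F=\Big\{x\in I:\sum_t\mu_0(t)k(x,t)\le2\En(\mu_0)\Big\}.
\]
Its mass is at least $1/2$.

Fix $x\in[0,a+\ell]$ and let $x'$ be a point of $F$ nearest to $x$. For $t\in F$ with $t\ge x$ we have $|x-x'|\le t-x$ and $|t-x'|\le\min(2(t-x),\ell)$. So the sum defining $k(x',t)$ has a term with $s\asymp t-x+1$, and Lemma \ref{lem:r}(i) gives $r(x,t-x+1)\lesssim k(x',t)$. Therefore
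\begin{equation}\label{eq:pot}
\sum_{t\ge x}\mu(t)\,r(x,t-x+1)\lesssim1/\Cp(I)\qquad(0\le x\le a+\ell).
\end{equation}

For $t\in I$, Lemma \ref{lem:mart} and \eqref{eq:f} give
\[
e^{-Cz/\ell}\lesssim\E\big[r(\tau,t-\tau+1);\tau\le t\big]+r(t,1)\,\E\big[e^{-\eta Z_t};\tau>t\big].
\]
Sum this against $\mu(t)$ and apply \eqref{eq:pot}, with $x=\tau$ for the first term and $x=t$ for the second. We obtain
\[
e^{-Cz/\ell}\Cp(I)\lesssim\P(\tau\le a+\ell)+\sum_{t\in I}\E\big[e^{-\eta Z_t};\zeta>t\big].
\]
By \eqref{eq:kill}, the first term on the right is $\lesssim\P(\zeta\le a+\ell+m)$, and the $t$-th summand is $\lesssim\P(t<\zeta\le t+m)$. The latter probabilities sum to at most $m\,\P(\zeta\le a+\ell+m)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Lemma \ref{lem:mart} and \eqref{eq:f} give, for every $t\ge0$,
\begin{equation}\label{eq:super}
\sum_{x\le t}\P(\tau=x)\,r(x,t-x+1)\lesssim e^{-\theta_tz}.
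\end{equation}
Let $\nu(x)=\P(\tau=x)$ for $x\in(2\ell,4\ell]$, and $\nu(x)=0$ elsewhere. We may assume that its mass $|\nu|$ is positive. For $t\le10\ell$ the right side of \eqref{eq:super} is at most $Q=e^{-cz/\ell}$. We will construct a measure $\nu'$ on $(\ell,4\ell]$ with
\begin{equation}\label{eq:goal}
|\nu'|=|\nu|,\qquad\En(\nu')\lesssim Q|\nu|.
\end{equation}
Then $\En(\nu'/|\nu|)\lesssim Q/|\nu|$, and Lemma \ref{lem:cap}(i) completes the proof.

\medskip\noindent\emph{Step 1: Decomposition.}
Call $a\in(\ell,4\ell]$ a \emph{record} if $S_y-y/2$ attains its maximum over $(\ell,a]$ at $y=a$. The records cut $(\ell,4\ell]$ into pieces $H=[a,a+|H|)$, each beginning with a record and containing no other. If $a$ is a record, Lemma \ref{lem:r}(ii) with $x_0=\ell+1$ gives
\begin{equation}\label{eq:record}
r(a,s')\lesssim(s/s')^{1/2}\,r(a,s)\qquad\text{whenever }a+s>2\ell\text{ and }s\le s'\le10\ell.
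\end{equation}

Let $H=[a,a+|H|)$ be a piece with $\nu(H)>0$, so that $a+|H|>2\ell$. For $y\in H$ we have $S_y-S_a\le(y-a)/2$. Lemma \ref{lem:slow} with $n=\lfloor|H|/2\rfloor$ provides a probability measure $\mu_H$ on $[a,a+n]\subset H$. Using that lemma for the scales $s\le n+1$, and Lemma \ref{lem:r}(i) and \eqref{eq:record} for the larger scales, we get $\En(\mu_H)\lesssim r(a,|H|)$. Define
\[
\nu'=\sum_H\nu(H)\mu_H.
\]

\noindent\emph{Step 2: Pairs in the same piece.}
Take $t=a+2|H|$ in \eqref{eq:super}. For $x\in H$ we have $r(x,t-x+1)\asymp r(a,|H|)$, so $\nu(H)r(a,|H|)\lesssim Q$. Hence $\sum_H\nu(H)^2\En(\mu_H)\lesssim Q|\nu|$.

\medskip\noindent\emph{Step 3: Pairs in different pieces.}
Let $t$ lie in a piece to the right of $H$, beginning at the record $a'$. Then $a'>2\ell$. Let $x\in H$, let $x'$ be in the support of $\mu_H$, and put $d=t-x'$. Since $d\ge\max(1,|H|/2)$, we have $t-x+1\le3d$. The record $a'$ lies in both $(x,t]$ and $(x',t]$. So Lemma \ref{lem:r}(i) and \eqref{eq:record} give
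\[
k(x',t)+k(t,x')\lesssim\sum_{d\le s\le\ell}r(a',s)\lesssim r(a',3d)\lesssim r(a',t-x+1)\asymp r(x,t-x+1).
\]
As this holds for every $x\in H$, the contribution to $\En(\nu')$ of pairs in different pieces is at most a constant times
\[
\sum_t\nu'(t)\sum_{x\le t}\nu(x)\,r(x,t-x+1)\lesssim Q|\nu|,
\]
by \eqref{eq:super}. This proves \eqref{eq:goal}.
\end{proof}

Taking $t=2$ in \eqref{eq:super} gives $\P(\tau\le2)\lesssim e^{-cz}$, and $\Cp(B_0)\asymp1$. Summing part (ii) over scales and translating, we obtain
\begin{equation}\label{eq:upper}
\P\big(\tau(x,z)\le x+2^{k+1}\big)\lesssim\sum_{j=0}^ke^{-cz/2^j}\Cp(x+B_j),\qquad k\ge0.
\end{equation}

\section{Arbitrary Environments}\label{sec:arb}

\subsection{Proof of Theorem \ref{thm:trans}}

By Lemma \ref{lem:V} and reflection (see the appendix), it suffices to prove that
\begin{equation}\label{eq:dich}
V_0<\infty\text{ a.s.\ if }\Sigma^+<\infty,\qquad V_0=\infty\text{ a.s.\ if }\Sigma^+=\infty.
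\end{equation}
If $\Sigma^+<\infty$, then \eqref{eq:upper} and dominated convergence give
\begin{equation}\label{eq:tight}
\P(V_0\ge z)\le\P(\tau(0,z)<\infty)\longrightarrow0\qquad(z\to\infty).
\end{equation}

Conversely, suppose $\P(V_0<\infty)>0$. Then $\P(\zeta(0,z)=\infty)=2\gamma>0$ for some $z$. By \eqref{eq:mean} and Markov's inequality, there is an $M$ such that $\P(0<Z^{0,z}_x\le Mx)\ge\gamma$ for all $x\ge1$. Take $x=\ell=2^{n-1}$. The halves of $B_n$ are $x+(\ell,2\ell]$ and $x+(2\ell,3\ell]$. The Markov property at $x$, Proposition \ref{prop:hit}(i) and \eqref{eq:halves} give
\[
\P\big(2^{n-1}<\zeta(0,z)\le2^{n+1}+m\big)\gtrsim\gamma e^{-CM}\Cp(B_n).
\]
The windows on the left have bounded overlap, so $\Sigma^+<\infty$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:ball}: Necessity}

Let $\mathcal I_n=\{I\in\mathcal D(B_n):|I|^2\le2^n\}$, and put $w_I=2^{-n}|I|^2$ for $I\in\mathcal D(B_n)$.

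If $\liminf X_n/n>0$, the walk spends time $O(N)$ in $[0,N]$. Then $\sum_{x=0}^NV_x=O(N)$ by \eqref{eq:count}. We show that this bound a.s.\ fails if \eqref{eq:B1} or \eqref{eq:B2} fails.

For $I=(a,a+\ell]$ put $z=\lceil4(1+b)\ell\rceil$, and let $F_I$ be the event that
\begin{itemize}
\item $\zeta(a-\ell,z)\le a+\ell+m$, and
\item $Z^{x,\ell}_{a-\ell}\le z$ for at least half of the sites $x\in(a-2\ell,a-\ell]$.
\end{itemize}
The two requirements are independent. The first has probability $\gtrsim\Cp(I)$, by Proposition \ref{prop:hit}(i). In the second, each $x$ fails with probability at most $1/4$ by \eqref{eq:mean}, so it has probability at least $1/2$. Thus $\P(F_I)\gtrsim\Cp(I)$. The event $F_I$ is determined by the sites in $(a-2\ell,a+\ell+m]$.

On $F_I$ we have $V_x\ge\ell$ for at least $\ell/2$ sites $x\in I-2\ell$. Since the powers of $2$ not exceeding $V_x$ sum to at most $2V_x$,
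\begin{equation}\label{eq:area}
\sum_{I\in\mathcal D(B_n),\ I\ne B_n}w_I\one_{F_I}\le4\cdot2^{-n}\sum_{x=0}^{2^{n+1}}V_x.
\end{equation}

Suppose \eqref{eq:B1} fails, and fix $j\ge0$. Consider the events $F_I$ with $I\in\mathcal D(B_n)$, $|I|=2^{\lfloor n/2\rfloor+j}$ and $n$ large. By \eqref{eq:halves} their probabilities have infinite sum. The set of sites determining each one meets boundedly many of the other such sets, so the events split into finitely many independent families. By the Borel--Cantelli lemma, infinitely many occur. Hence the left side of \eqref{eq:area} is a.s.\ at least $4^j/2$ infinitely often, and $j$ is arbitrary.

Suppose \eqref{eq:B2} fails. Then $Y_n=\sum_{I\in\mathcal I_n}w_I\one_{F_I}$ has unbounded mean. For a given $I$, the intervals $J$ with $|J|\le|I|$ whose determining sites meet those of $I$ satisfy $\sum_Jw_J\lesssim w_I$. Therefore
\[
\operatorname{Var}Y_n\lesssim\sum_{I\in\mathcal I_n}w_I^2\,\P(F_I)\le\E Y_n.
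\]
So $Y_n\to\infty$ in probability along a subsequence, and again the left side of \eqref{eq:area} is a.s.\ unbounded. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:ball}: Sufficiency}

Here we must control all forward chains simultaneously. The first lemma says that none of them is likely to remain both positive and small.

\begin{Lem}\label{lem:exit}
There is a $c_0>0$ such that, for every $u\in\Z$ and every power $s$ of $2$, with probability at least $c_0$ there is no $z\in(0,s)$ with $Z^{u,z}_{u+s}\in(0,s)$.
\end{Lem}

\begin{proof}
If $s<4m$, use $\P(U_{u+1}(s)=0)\ge\kappa^{s+1}$. Otherwise let $\ell=s/4$ and $I=(u+\ell,u+2\ell]$. If $\sum_{y\in I}\delta_y\le\ell/2$, then Lemma \ref{lem:cap}(iii) and Proposition \ref{prop:hit}(i) give $\P(Z^{u,s}_{u+s}=0)\gtrsim1$, which suffices by monotonicity.

If not, then $\sum_{y\in I}(1-\delta_y)\le\ell/2$. The backward chain from $(u+s,s)$ uses the sites of $I$ in its steps $2\ell+1,\dots,3\ell$. By the same two results, with probability $\gtrsim1$ it vanishes at some $y\ge u$. Then $Z^{y,1}_{u+s}>s$ by \eqref{eq:dual}. So every forward chain from $u$ is either zero at $y$ or larger than $s$ at $u+s$.
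\end{proof}

Call a pair $(x,z)$ with $z\ge1$ and $\zeta(x,z)<\infty$ a \emph{thread}, and say that it \emph{ends} at $\zeta(x,z)$. Fix an integer $M\ge2+14b$. For a dyadic interval $I=(a,a+\ell]$, that is, one with $a\in\ell\Z$, let
\[
E_I=\{\text{some thread $(x,z)$ ending in $I$ has }x\le a-6\ell\text{ or }z\ge M\ell\}.
\]
In the first alternative we may take $x=a-6\ell$, by following the chain up to that site. So $E_I$ is determined by the sites in $I^*=(a-6\ell,a+\ell]$.

\begin{Lem}\label{lem:E}
$\P(E_I)\lesssim\Cp^*(I)$, where $\Cp^*(I)$ is the sum of the capacities of the dyadic intervals of length $\ell$ within distance $16\ell$ of $I$.
\end{Lem}

\begin{proof}
Let $u=a-6\ell$, $\ell=2^k$, and $s_j=2^{-j}\ell$ for $0\le j\le k$. For $x\in[u,a+\ell]$ and $i\le k+2$, Lemma \ref{lem:cap}(ii) gives $\Cp(x+B_i)\lesssim C^{k-i}\Cp^*(I)$ for some $C>1$. So \eqref{eq:upper} yields
\begin{equation}\label{eq:cert}
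\P\big(\zeta(x,s_j)\le a+\ell\big)\lesssim C^j\Cp^*(I),\qquad x\in[u,a+\ell].
\end{equation}

\noindent\emph{Threads with $x>u$ and $z\ge M\ell$.}
If such a thread ends in $I$, there is a largest $x\in[u,a+\ell]$ with $\zeta(x,M\ell)\le a+\ell$. The event that it is a given $x$ depends only on the sites to the right of $x$. Independently of these, $Z^{u,\ell}_x\le M\ell$ with probability at least $1/2$, by \eqref{eq:mean}. Hence this case has probability at most $2\P(\zeta(u,\ell)\le a+\ell)\lesssim\Cp^*(I)$.

\medskip\noindent\emph{Threads with $x=u$.}
Let $G_0=\{u\}$. For $1\le j\le k$, let $G_j$ be the increasing arithmetic progression with $j^2+1$ terms and difference $s_j$ that starts at the last point of $G_{j-1}$. Since $\sum_jj^22^{-j}=6$, all the $G_j$ lie in $[u,a]$.

A chain from $u$ that ends in $I$ is at least $1=s_k$ on $[u,a]$. Let $j$ be the least index such that the chain is at least $s_j$ at some $x\in G_j$. Then $\zeta(x,s_j)\le a+\ell$. If $j\ge1$, the chain also lies in $(0,s_{j-1})$ at every point of $G_{j-1}$. So the event of Lemma \ref{lem:exit} fails on $(j-1)^2$ disjoint intervals of sites, all contained in $(u,x]$. By independence and \eqref{eq:cert}, this case has probability at most a constant times
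\[
\sum_{j\ge0}(j^2+1)\,C^j(1-c_0)^{(j-1)^2}\Cp^*(I)\lesssim\Cp^*(I).\qedhere
\]
\end{proof}

Now assume \eqref{eq:B1} and \eqref{eq:B2}. For the rest of this subsection constants may depend on $\omega$, and $n$ is large. Let $\epsilon_n=\sum_{|i-n|\le1}c_{i,\lfloor i/2\rfloor}$, a summable sequence. Lemma \ref{lem:E}, \eqref{eq:halves} and \eqref{eq:B2} give
\begin{equation}\label{eq:two}
\sum_{I\in\mathcal I_n}w_I\P(E_I)\lesssim1,\qquad
\sum_{I\in\mathcal I_n,\ w_I\ge1/t}\P(E_I)\lesssim t^C\epsilon_n\quad(t\ge1).
\end{equation}

\noindent\emph{Step 1: The sums $Y_n=\sum_{I\in\mathcal I_n}w_I\one_{E_I}$ are a.s.\ bounded.}
Call a family of intervals \emph{separated} if the sets $I^*$ are pairwise disjoint. From the $I\in\mathcal I_n$ for which $E_I$ occurs, select a separated family $\mathcal F$ greedily, in order of decreasing length. The $J$ with $|J|\le|I|$ and $J^*\cap I^*\ne\emptyset$ have total weight at most $28w_I$. Hence $Y_n\le28\sum_{I\in\mathcal F}w_I$. For $t>0$, expanding $\prod_{I\in\mathcal F}(1+(e^{tw_I}-1))$ gives
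\[
e^{tY_n/28}\le\sum_{\mathcal G\subset\mathcal I_n\text{ separated}}\ \prod_{I\in\mathcal G}(e^{tw_I}-1)\one_{E_I}.
\]
The events in a separated family are independent, so
\[
\log\E e^{tY_n/28}\le\sum_{I\in\mathcal I_n}(e^{tw_I}-1)\P(E_I).
\]
Take $t=\frac12\log(1/\epsilon_n)$, and split the sum according to whether $tw_I\le1$. By \eqref{eq:two} it is at most $C(t+e^tt^C\epsilon_n)\le C't$. Therefore $\P(Y_n>28(C'+2))\le e^{-2t}=\epsilon_n$, and the Borel--Cantelli lemma applies.

\medskip\noindent\emph{Step 2: Counting threads.}
By \eqref{eq:two} with $t=2$, a.s.\ for all large $n$ no event $E_I$ with $I\in\mathcal D(B_n)$ and $|I|=2^{\lfloor n/2\rfloor}$ occurs. For such $n$, a thread ending at $N\in B_n$ starts within distance $7\sqrt N$ of $N$. Only finitely many threads from $0$ end at any one site, so $V_0<\infty$ a.s. By Lemma \ref{lem:V}, $\P(X_n\to+\infty)>0$.

Assign each thread ending in $B_n$ to the smallest dyadic $I$ that contains its end and for which $E_I$ fails. At most $7M|I|^2$ threads are assigned to $I$. Moreover, either $|I|=1$ or $E_J$ occurs for a half $J$ of $I$. So the number of threads ending in $B_n$ is $\lesssim2^n(1+Y_n)$. By Step 1, $\sum_{x=0}^NV_x^N=O(N)$ a.s.

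On $\{X_n\to+\infty\}$ the walk spends finite time at negative sites. So \eqref{eq:count} gives $T_{N+1}=N+2\sum_{x=0}^NV_x^N+O(1)=O(N)$, with random constants. A jump from $x+1$ to $x\ge0$ between times $T_N$ and $T_{N+1}$ forces $V_x^N>V_x^{N-1}$, which means that a thread from $x$ ends at $N$. Hence, for large $N$, the walk stays in $[N-7\sqrt N,\infty)$ between these times. It follows that $\liminf X_n/n>0$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

(i) By \eqref{eq:cap}, capacities are nonincreasing in each $\delta_y$. Changing finitely many $\delta_y$ changes them by bounded factors. Apply Theorems \ref{thm:trans} and \ref{thm:ball}.

(ii) Since $h_-$ is an average of values of $h$, some $\lambda$ has $\delta(\lambda)\le0$. For each $n$, put $\lambda$ at all sites of one interval of $\mathcal D(B_n)$ of length $2^{n-j_n}$. Lemma \ref{lem:cap}(ii) and (iii) give $\Cp(B_n)\gtrsim C^{-j_n}$. If $j_n\to\infty$ slowly enough, the changed set has density zero and $\Sigma^+=\infty$. Treat the negative half-line symmetrically.

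(iii) Let $\epsilon_n=\gamma\log\log\log2^n/\log2^n$. Apply Lemma \ref{lem:r}(ii) with $x_0=2^{n-1}$, $s'=2^n$ and $\beta=1+\epsilon_n\pm C/n$. It shows that the $2^j$ intervals at depth $j$ in $\mathcal D(B_n)$ have resistance $\asymp2^{j(1+\epsilon_n)}$. Hence
\[
\frac1{\Cp(B_n)}\asymp\sum_{j=0}^n2^{j\epsilon_n}\asymp\frac{n(\log n)^\gamma}{\log\log n},
\]
and $\Sigma^+<\infty$ exactly when $\gamma>1$. \hfill$\square$

\section{Stationary Environments}\label{sec:erg}

In this section we prove Theorem \ref{thm:erg}. Under $\PP$ the jump sequences are a factor of the product of $\omega$ with an i.i.d.\ sequence, so they are stationary and ergodic. The event $\{V_0<\infty\}=\{V_1<\infty\}$ is shift invariant, and so has probability $0$ or $1$.

\begin{proof}[Proof of (i)]
We show that $V_0<\infty$ a.s.\ if and only if $\db>1$. The reflected condition is $1-1/\sigma-\db>1$, which is incompatible with $\db>1$. So Lemma \ref{lem:V} will give (i).

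Suppose first that $V_0=\infty$ a.s. Given $\omega$, the variable $V_x^N$ is independent of $\Uh_x$. By \eqref{eq:mean} for $\Uh$, and stationarity,
\[
0\le\EE V_0^N=\sum_{x=1}^N\EE\big(V^N_{x-1}-V_x^N\big)\le\sigma(1-\db)N+A\sum_{j=0}^{N-1}\EE\rho^{V_0^j}=\sigma(1-\db)N+o(N).
\]
Hence $\db\le1$.

Suppose next that $V_0<\infty$ a.s. The error in \eqref{eq:mean} can have either sign, so we reflect the backward chain at level $K$. Let $W_x=\sup\{z:\tau(x,z)<\infty\}\ge K$. This sequence is stationary, and it is a.s.\ finite by \eqref{eq:dich} and \eqref{eq:tight}. It satisfies $W_{-1}=\max(K,\Uh_0(W_0))$, and given $\omega$ the variable $W_0$ is independent of $\Uh_0$. For $\theta\in(0,\eta]$ the function
\[
g_\theta(w)=\frac{1-e^{-\theta w}}\theta+e^{-\eta w}
\]
is bounded and nondecreasing on $[0,\infty)$. Therefore
\[
0=\EE\big[g_\theta(W_{-1})-g_\theta(W_0)\big]\ge\EE\,\Delta_\theta(\omega,W_0),\qquad
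\Delta_\theta(\omega,w)=\E_\omega g_\theta(\Uh_0(w))-g_\theta(w).
\]
By Lemma \ref{lem:step}, $|\Delta_\theta(\omega,w)|\lesssim1+\theta we^{-\theta w/2}\lesssim1$. By \eqref{eq:mean} and \eqref{eq:K}, for $w\ge K$,
\[
\lim_{\theta\to0}\Delta_\theta(\omega,w)=\E_\omega\Uh_0(w)-w+\E_\omega e^{-\eta\Uh_0(w)}-e^{-\eta w}\ge\sigma(1-\delta_0)+e^{-\eta w}.
\]
Dominated convergence gives $\sigma(\db-1)\ge\EE e^{-\eta W_0}>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $T_{N+1}=N+2\sum_{x=0}^NV_x^N+O(1)$ a.s. Also $V_x^N\le V_x$, and $V_x^N\ge V_x^{x+j}$ for $x\le N-j$. The ergodic theorem, followed by $j\to\infty$, gives $T_N/N\to1+2\EE V_0$ a.s. For a nearest neighbor path tending to $+\infty$, convergence of $T_N/N$ to a limit in $(0,\infty]$ implies that $X_n/n$ converges to the reciprocal \cite[Lemma 3]{PT}. Thus $v=1/(1+2\EE V_0)$. Finally, for every $\omega$,
\[
\E_\omega V_0=\sum_{z\ge1}\P_\omega(\zeta(0,z)<\infty)\asymp\sum_{k\ge0}2^k\Cp(B_k).
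\]
The upper bound comes from summing \eqref{eq:upper} over $z$. The lower bound comes from Proposition \ref{prop:hit}(i) with $a=\ell=2^k$ and $2^{k-1}<z\le2^k$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose $v>0$, and let $I=B_k$. For $J\in\mathcal D(I)$ let $\mathcal C(J)$ be the conductance of the subtree at $J$, including the edge above $J$, with resistances $r_I$. For $J_1\in\mathcal D(J)$ we have $r_I(J_1)\asymp r_I(J)r_J(J_1)$. Indeed, a site at distance $d\ge|J|$ to the left of $J$ contributes $O(|J|/d^2)$ to $\log(r_I(J_1)/r_I(J))$, and $r_J(J)\asymp1$. Hence $r_I(J)\,\mathcal C(J)\asymp\Cp(J)$.

Let $J',J''$ be the halves of $J$, and put $Q=\mathcal C(J')+\mathcal C(J'')$. Then $\mathcal C(J)=Q/(1+r_I(J)Q)$, and $r_I(J)Q\lesssim\Cp(J)$ by \eqref{eq:halves}. By concavity of the logarithm,
\[
\log\mathcal C(J)\ge\log2+\tfrac12\big(\log\mathcal C(J')+\log\mathcal C(J'')\big)-C\Cp(J).
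\]
A leaf $J$ has $\EE\log\mathcal C(J)=-\db k\log2+O(1)$. Iterating and taking expectations,
\[
\EE\log\Cp(B_k)\ge(1-\db)k\log2-C-C\sum_{j\le k}\EE\Cp(B_j).
\]
The last sum is bounded, by (ii). Jensen's inequality gives $\EE\Cp(B_k)\ge c\,2^{(1-\db)k}$, with $c>0$ independent of $k$. So (ii) forces $\db>2$.

For the converse, note that the hypothesis implies $\db\ge\beta>2$. Choose $\epsilon\in(0,1)$ with $(1-\epsilon)(\beta-1)>1$, and let $s=2^{\lfloor\epsilon k\rfloor}$. Outside an event of probability $O(4^{-k})$, every dyadic interval of length $s$ in $(0,2^{k+1}]$ has $\sum\delta_y\ge\beta s$. Then Lemma \ref{lem:r}(ii) gives $r_{B_k}(J)\gtrsim(2^k/s)^\beta$ for the $2^k/s$ intervals $J\in\mathcal D(B_k)$ of length $s$. By the Cauchy--Schwarz inequality, $\Cp(B_k)\lesssim(2^k/s)^{1-\beta}$. Since $\Cp(B_k)\lesssim1$ always, the series in (ii) converges.
\end{proof}

\appendix

\section{Proofs of Lemma \ref{lem:step} and Theorem \ref{thm:cookie}}

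\begin{proof}[Proof of Lemma \ref{lem:step}]
Each jump goes in either direction with conditional probability at least $\kappa=\min(p,q,1-p,1-q)$. This gives the bounds on $\P(U_x(z)=0)$ and $\P(\Uh_x(z)=0)$. Fix a site with initial configuration $\lambda$, and drop the index $x$.

\medskip\noindent\emph{Step 1: The form of the Laplace transform.}
Let $\Pi_\theta(\lambda,\lambda')$ be the expectation of $e^{-\theta U(1)}$ on the event that the configuration after the first left jump is $\lambda'$. Then $\E e^{-\theta U(z)}=(\Pi_\theta^z\one)(\lambda)$. Since $U(1)$ has exponential tails, $\Pi_\theta$ is analytic near $\theta=0$.

The matrix $\Pi_0$ is stochastic, and the column $(q,0)$ of $\Pi_0^L$ is positive. So $1$ is a simple eigenvalue, and the other eigenvalues lie in the open unit disc. By analytic perturbation theory \cite[Chapter II]{Ka}, on a complex disc about $0$,
\begin{equation}\label{eq:pert}
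\E e^{-\theta U(z)}=c_\lambda(\theta)e^{-z\varphi(\theta)}+e_{\lambda,z}(\theta),\qquad|e_{\lambda,z}(\theta)|\le C\rho^z,
\end{equation}
for some $\rho<1$. All these functions are analytic and real for real $\theta$, with $c_\lambda(0)=1$, $\varphi(0)=0$ and $e_{\lambda,z}(0)=0$. The Schwarz lemma gives $|e_{\lambda,z}(\theta)|\le C|\theta|\rho^z$. Differentiating at $0$ and using Cauchy's estimates, we get, as $z\to\infty$,
\begin{equation}\label{eq:moments}
\E U(z)=z\varphi'(0)-c_\lambda'(0)+o(1),\qquad\operatorname{Var}U(z)=-z\varphi''(0)+O(1).
\end{equation}

\noindent\emph{Step 2: Identification of the constants.}
The first formula in \eqref{eq:h} gives $0=h(q,0)$ at $i=L$. The equation $\alpha=1/2$ says exactly that the second gives $h(p,0)$ at $i=R$. Substitution now shows that
\[
h(\lambda)=p_\lambda\big(1+h(\lambda^+)\big)+(1-p_\lambda)\big(-1+h(\lambda^-)\big),\qquad\lambda\in\Lambda.
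\]
Let $\xi_i=\pm1$ be the jumps from the site, and let $\lambda_i$ be its configuration after $i$ jumps. Then $M_n=\sum_{i\le n}\xi_i+h(\lambda_n)-h(\lambda_0)$ is a martingale with bounded increments. In stationarity its mean squared increment is
\[
\E_\pi\big(\xi_1+h(\lambda_1)\big)^2-\E_\pi h(\lambda_0)^2=1+2\E_\pi\big[\xi_1h(\lambda_1)\big]=1+h_+-h_-=\sigma.
\]
This is positive, because a right jump from $(p,0)$ has increment $1$.

Stop at the time $T=z+U(z)$ of the $z$-th left jump. As $z\to\infty$, the law of $\lambda_T$ converges to the stationary law of $\Pi_0$. By the ergodic theorem, this is the long run law of the configuration just after a left jump. So $\E M_T=0$ gives
\[
\E U(z)-z\longrightarrow h(\lambda)-h_-=\sigma\delta(\lambda).
\]
Also $T/z\to2$ a.s., and hence in $L^1$, since the means converge. Therefore $\E M_T^2=\E\sum_{i\le T}(M_i-M_{i-1})^2=(2\sigma+o(1))z$. As $M_T=U(z)-z+O(1)$, the same asymptotics hold for $\operatorname{Var}U(z)$.

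Comparison with \eqref{eq:moments} gives $\varphi'(0)=1$, $\varphi''(0)=-2\sigma$ and $c_\lambda'(0)=-\sigma\delta(\lambda)$. Now \eqref{eq:lap} follows from \eqref{eq:pert} for $\eta$ small enough.

\medskip\noindent\emph{Step 3: Reflection.}
Interchanging left and right replaces $h,h_+,h_-$ by $-h,-h_-,-h_+$, and leaves $\sigma$ unchanged. So $\delta(\lambda)$ becomes
\[
\frac{h_+-h(\lambda)}\sigma=1-\frac1\sigma-\delta(\lambda),
\]
as in the definition of $\Sigma^-$. The variable $\Uh(z)$ is the reflected version of $U(z+1)$. The shift by one contributes a factor $e^{-\theta+O(\theta^2)}$ to the main term of \eqref{eq:pert}, which turns $1-1/\sigma-\delta(\lambda)$ into $1-\delta(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cookie}]
The proofs of Theorems \ref{thm:trans}--\ref{thm:erg} use only that the jump sequences are independent given $\omega$, that each contains infinitely many jumps in both directions, that $(\delta_x)$ is bounded, and Lemma \ref{lem:step}. Only the last needs checking.

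The bound on $\P(U_x(z)=0)$ is uniform ellipticity. For $z\ge M$, the variable $U_x(z)-U_x(M)$ is independent of $U_x(M)$, and is a sum of $z-M$ independent geometric variables with parameter $1/2$. So we take $\varphi(\theta)=\log(2-e^{-\theta})=\theta-\theta^2+O(\theta^3)$. Optional stopping gives $\E U_x(M)=M+\delta_x$, and the second moment of $U_x(M)$ is uniformly bounded. This gives \eqref{eq:lap} with $\sigma=1$ for $z\ge M$. For $z<M$, both the expectation and the exponentials in \eqref{eq:lap} are $1+O(\theta)$, which suffices for $A$ large. Reflection replaces $\delta_x$ by $-\delta_x$, and the statement for $\Uh_x$ follows as in Step 3.
\end{proof}

\end{document}
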